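# On Finding Optimal Subgraphs in Minor-Closed Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deleting a cheapest set of edges so that a graph falls into a prescribed class is NP-hard for many classes. Efficient algorithms exist for a few others, such as forests and matchings, and no general criterion is known that separates the two cases. We give such a criterion for all minor-closed classes that are closed under disjoint union. The problem is solvable in polynomial time for graphs of maximum degree at most 0, 1 or 2, for triangular cacti, for pseudoforests with or without an upper bound on the cycle length, and for the class of all graphs. For every other class it is strongly NP-hard. We derive a corresponding classification for learning maximum-likelihood Markov networks. Unless P = NP, exactly one of the classes strictly between forests and all graphs can be learned in polynomial time, namely the triangular cacti.

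## 1 Introduction

The complexity of deleting *vertices* to obtain a graph property is well understood: Lewis and Yannakakis (1980) proved NP-hardness for every nontrivial hereditary property. Deleting *edges* behaves less uniformly, since spanning forests and matchings can be optimized in polynomial time. Yannakakis (1981) proved hardness for several properties, including outerplanarity, and raised the question of results that cover large families of properties at once.

There are several partial answers. Alon, Shapira and Sudakov (2009) treated the monotone properties that hold for all bipartite graphs. Gishboliner and Honest (2026) recently completed the classification for a single forbidden subgraph. For minor-closed classes, the general results that we know of place conditions on the connectivity of the excluded graphs. Asano and Hirata (1982) proved hardness for nontrivial monotone properties determined by the 3-connected components. El-Mallah and Colbourn (1988) did so for cacti and for 2-connected excluded minors of minimum degree at least three. These results hold even for unit weights, but they do not identify the tractable minor-closed classes.

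We settle the weighted problem for all minor-closed classes whose excluded minors are connected, that is, for all those closed under disjoint union.

**Polynomial-time results.** The tractable classes are handled by matching, by the greedy algorithm, and by linear matroid parity. They include an infinite family for which we know of no earlier algorithm: the pseudoforests whose cycles have length at most $\ell$. These are not the independent sets of a matroid, and a *lower* bound on the cycle length makes the corresponding spanning problem hard (Ben-Ameur, Hadji and Ouorou, 2013). A single short cycle can be guessed and then completed by a matroid algorithm, as Gaspers et al. (2012) do with the extra arcs of a $k$-branching. The number of cycles is unbounded, however. We show that each guess affects only one member of a laminar family, so that all guesses can be combined in a single spanning forest computation.

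**NP-hardness.** We prove that all remaining classes are hard. Nothing is known in advance about their excluded minors, so the reductions have to extract their gadgets from the class itself. They do so by testing whether the class is closed under attaching pendant edges, triangles and 4-cycles.

**Markov networks.** Chow and Liu (1968) showed how to find a maximum-likelihood tree. The problem is NP-hard for paths (Meek, 2001) and for every bound of at least two on the treewidth (Srebro, 2003). We determine its complexity for all the classes above.

## 2 The $\mathcal G$-subgraph problem

Graphs are finite and simple unless stated otherwise. The path, cycle and complete graph on $k$ vertices are $P_k$, $C_k$ and $K_k$. We call a class *additive* if it contains $K_1$ and is closed under minors and disjoint unions. A class is *proper* if it omits some graph.

Fix a minor-closed class $\mathcal G$. An instance of the *$\mathcal G$-subgraph problem* is a graph $G=(V,E)$ with non-negative integer edge weights $w$. A *solution* is a set $F\subseteq E$ with $(V,F)\in\mathcal G$, and we identify $F$ with this graph. The task is to maximize $w(F)$, or equivalently, to minimize the weight of the deleted edges. We call $\mathcal G$ *hard* if it is NP-hard to decide whether some solution reaches a given threshold, even with weights written in unary.

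The following additive classes play a special role.

- $\mathcal D_d$, for $d\in\{0,1,2\}$, consists of the graphs of maximum degree at most $d$.
- $\mathcal P_\ell$, for $2\le\ell\le\infty$, consists of the graphs in which each component has at most one cycle and each cycle has length at most $\ell$. Thus $\mathcal P_2$ is the class of forests and $\mathcal P_\infty$ that of pseudoforests.
- $\mathcal T$ consists of the *triangular cacti*, the graphs without a $C_4$ minor. Their blocks, isolated vertices aside, are edges and triangles.

**Theorem 1.** *Let $\mathcal G$ be a proper additive class. If $\mathcal G$ is one of the classes $\mathcal D_d$, $\mathcal P_\ell$ or $\mathcal T$, then the $\mathcal G$-subgraph problem is solvable in polynomial time. Otherwise $\mathcal G$ is hard.*

To *attach* a rooted graph at a vertex $v$ is to identify the root of a new copy of it with $v$. A *bouquet* of a rooted graph consists of any number of copies with their roots identified. In a *rooted minor*, the branch set of the new root must contain the old root. A class is *leaf-closed* if attaching a pendant edge at any vertex of a member gives a member. It is *triangle-closed* if the same holds for attaching a triangle.

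An *ear* on a pair of vertices is a new vertex adjacent to both. The *diamond* is $K_2$ with two ears on its edge. The *butterfly* is $P_3$ with an ear on each edge. The *gem* is $K_3$ with ears on two of its edges.

## 3 Algorithms for the $\mathcal G$-subgraph problem

For $\mathcal D_d$ the problem is weighted simple $b$-matching. For $\mathcal P_2$ and $\mathcal P_\infty$ the solutions form the graphic and the bicircular matroid, respectively. These cases are classical (Schrijver, 2003; Gabow and Tarjan, 1988).

The connection between triangular cacti and matroid parity is also well known (Lovász, 1980; Călinescu et al., 1998). The following result allows us to add weights.

**Theorem 2 (Iwata and Kobayashi, 2017).** *Given a matrix over $\mathrm{GF}(2)$ whose columns are partitioned into pairs with integer weights, one can find in polynomial time a heaviest set of pairs whose union is linearly independent.*

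**Lemma 3.** *Given integer weights on the edges and triangles of a graph, one can find in polynomial time a subgraph in $\mathcal T$ that maximizes the total weight of its blocks.*

*Proof.* Represent a triangle by a pair consisting of two of its edges. Represent an edge by a pair consisting of itself and a new isolated edge. Use separate parallel copies of an edge for different pairs. A set of pairs is independent in the resulting graphic matroid if and only if the incidence graph between the vertices and the represented edges and triangles is a forest. This holds if and only if they are the blocks of a triangular cactus. Graphic matroids are binary, so Theorem 2 applies. ∎

Giving each triangle the total weight of its three edges solves the $\mathcal T$-subgraph problem.

We turn to $\mathcal P_\ell$ with $3\le\ell<\infty$. Number the edges $e_1,\dots,e_m$ and replace $w(e_i)$ by $2^m w(e_i)+2^{i-1}$. The new weights are positive and distinct, and a solution that is optimal for them is optimal for the old weights.

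Let $C$ be a cycle of length at most $\ell$, with lightest edge $f_C$. Consider the subgraph formed by the edges of weight at least $w(f_C)$. The *cluster* $V_C$ is the vertex set of its component containing $C$. Any two clusters are disjoint or nested.

Let $T_C$ be the heaviest spanning tree of $G[V_C]$. Let $U_C$ be a heaviest connected spanning subgraph of $G[V_C]$ whose only cycle is $C$; it is found by contracting $C$ and running the greedy algorithm. Since $U_C-f_C$ is a spanning tree,
$$\gamma(C):=w(U_C)-w(T_C)\le w(f_C).\tag{1}$$

**Lemma 4.** *If $C$ is a cycle of an optimal solution $F$, then $F[V_C]$ is connected.*

*Proof.* Otherwise some edge $g\notin F$ with $w(g)>w(f_C)$ joins the component of $F[V_C]$ containing $C$ to another component of $F[V_C]$. If the ends of $g$ lie in different components of $F$, then $F-f_C+g$ is a heavier solution. If not, then $F$ has a path between them, and this path uses an edge $h$ with exactly one end in $V_C$. We have $w(h)<w(f_C)$. As $h$ is not on $C$, it is a bridge of $F$ separating the ends of $g$. So $F-h+g$ is a heavier solution. ∎

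Form a multigraph $G^+$ from $G$ by adding a vertex $r$ and, for each cycle $C$ of length at most $\ell$, an edge $e_C$ of weight $\gamma(C)$ from $r$ to some vertex of $C$. Run Kruskal's algorithm on the edges of positive weight, heaviest first, breaking ties in favor of edges of $G$. The result $A$ is a heaviest forest of $G^+$.

**Lemma 5.** *The optimum equals $w(A)$, and an optimal solution can be computed from $A$.*

*Proof.* Let $F$ be optimal. By Lemma 4, the clusters of its cycles lie in different components of $F$, and $w(F[V_C])\le w(U_C)$ for each of its cycles $C$. Replacing each $F[V_C]$ by $T_C+e_C$ gives a forest of $G^+$ of weight at least $w(F)$. Hence $w(A)\ge w(F)$.

Conversely, suppose $e_C\in A$. By (1), all edges of $G$ of weight at least $w(f_C)$ are scanned before $e_C$. So when $e_C$ is scanned, $V_C$ lies within one component of the current forest, and this component avoids $r$. It follows that $e_C$ is the only edge of $A$ between $r$ and $V_C$. In particular, no accepted edge left $V_C$ while those edges of $G$ were being scanned, and therefore $T_C\subseteq A$.

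It also follows that the clusters $V_C$ with $e_C\in A$ cannot be nested, so they are disjoint. Each component of $A-r$ contains at most one of them. Replacing every $T_C+e_C$ by $U_C$ thus gives a solution of weight $w(A)$. ∎

A graph on $n$ vertices has $O(n^\ell)$ cycles of length at most $\ell$. This establishes the first half of Theorem 1.

**Theorem 6.** *The $\mathcal G$-subgraph problem is solvable in polynomial time for each of the classes $\mathcal D_d$, $\mathcal P_\ell$ and $\mathcal T$.*

## 4 NP-hardness

In the lemmas of this section, $\mathcal G$ is a proper additive class.

We may declare some edges of an instance *forced* and the others *optional*. To implement this, give each forced edge a weight exceeding the total optional weight, and add the forced weights to the threshold. When describing such instances, we count only the optional weight and consider only solutions that contain all forced edges.

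For a connected rooted graph $J\in\mathcal G$, let $\mathcal G^J$ consist of the graphs that yield a member of $\mathcal G$ when $J$ is attached at every vertex. This class is proper and additive. Attaching forced copies of $J$ shows that $\mathcal G$ is hard whenever $\mathcal G^J$ is.

Our reductions start from satisfiability of CNF formulas in which each clause has at most three literals, on distinct variables, and each literal occurs at most twice. This problem is NP-hard (Tovey, 1984). We mostly use it in the following form. A *choice instance* has $n_A$ *agents* and $n_I$ *items*. Each agent has pairwise disjoint *options*, each of which is a set of two items. A *choice* selects one option per agent so that the selected options are pairwise disjoint. Two agents *share* an item if it lies in an option of each.

**Lemma 7.** *It is NP-hard to decide whether a choice exists, even under the following conditions.*

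*(C1) Each item lies in one or two options, and two agents share at most one item.*

*(C2) At most $2\rho-3$ items are shared within any set of $\rho\ge2$ agents.*

*(C3) Let $\Delta$ be the graph on the agents and items that has, for each option, a triangle on its agent and its two items. Every other cycle of $\Delta$ contains at least three agents.*

*Proof.* Subdivide each edge of the variable–clause incidence graph once, obtaining a graph $\Gamma$. Its vertices are the agents, and its edges are the shared items. A variable has one option for each of its two literals, consisting of its incident edges that lead toward occurrences of that literal. Every other agent has one option per incident edge. Pad all options to size two with new items.

Given a choice, declare a literal false if its variable selects its option, and true otherwise. If a clause selects the edge to a subdividing agent, that agent must select its other edge, so the corresponding literal is true. Conversely, take a satisfying assignment. Let each variable select the option of its false literal, and each clause an edge toward a true literal. Every subdividing agent then has a free edge.

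Condition (C1) is immediate, and (C2) holds because $\Gamma$ is simple and 2-degenerate. For (C3), let $\Delta_v$ be the bouquet formed by the triangles of agent $v$. A cycle within one $\Delta_v$ is one of these triangles. For any other cycle, the items at which it passes from one bouquet to another form a closed trail in $\Gamma$. This trail visits at least four agents. For each of them, say $v$, the cycle runs within $\Delta_v$ between items of different options if $v$ is a subdividing agent, and so passes through $v$. At least four of the visited agents are subdividing agents, since the incidence graph is simple and bipartite. ∎

Several reductions need to keep certain vertices in different components, although $\mathcal G$ may allow them to be connected. The next lemma achieves this through sparsity. It uses the theorem of Mader (1967) that there is an integer $c$ such that $|E(H)|\le c|V(H)|$ for all $H\in\mathcal G$.

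**Lemma 8.** *Suppose the instances of an NP-hard problem can be mapped in polynomial time to graphs with unary weights, a threshold $\tau\ge1$ and a set of terminal vertices, such that the following hold.*

*(i) For a yes-instance, some solution of weight at least $\tau$ connects no two terminals, and for each terminal, all bouquets of its component rooted at that terminal belong to $\mathcal G$.*

*(ii) For a no-instance, every solution of weight at least $\tau$ connects two terminals.*

*Then $\mathcal G$ is hard.*

*Proof.* Let $t_1,\dots,t_k$ be the terminals and $W$ the total weight. Choose a polynomially bounded prime $p>\max(k,ckW)$. Take one copy of the graph for each $(\alpha,\beta)\in\mathbb Z_p^2$, and identify its terminal $t_i$ with a *hub* named $(i,\alpha+i\beta)$. There are $kp$ hubs, and two hubs lie in at most one common copy. Set the threshold to $p^2\tau$.

For a yes-instance, use the solution from (i) in every copy. Each resulting component is a component of that solution or a bouquet as in (i).

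For a no-instance, consider any solution. In each copy where its weight is at least $\tau$, it contains a path between two hubs with no hub in its interior. These paths are internally disjoint and join different pairs of hubs. They define a simple minor on $kp$ vertices, so there are at most $ckp$ of them. The total weight is therefore at most $p^2(\tau-1)+ckpW<p^2\tau$. ∎

**Lemma 9.** *If $\mathcal G$ contains all bouquets of $C_4$, then $\mathcal G$ is hard.*

*Proof.* We apply Lemma 8 to a choice instance. The vertices are the agents, the items, and one terminal per option. Join each agent to the items of its options by edges of weight 1. Join each terminal to the two items of its option by edges of weight $M$, where $M$ exceeds the number of unit edges. The threshold is $Mn_I+2n_A$.

Given a choice, take the 4-cycle on the terminal, the items and the agent of each selected option. Join each remaining item to one adjacent terminal. This solution satisfies (i).

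Now suppose a solution reaches the threshold and connects no two terminals. Each item is joined to at most one terminal, and hence, by the size of $M$, to exactly one. All neighbors of an agent are joined to the same terminal. So each agent has at most two neighbors, hence exactly two, and these form an option. By (C1) the option is the agent's own. Two of these options cannot intersect, since their terminals would be connected. Thus a choice exists, which proves (ii). ∎

We next consider vertices at which the presence of one edge prevents any further attachment. Let $X$ be a rooted graph, not necessarily connected. Let $e$ be an edge of $X$, put $Y=X-e$, and let $I$ be a connected rooted graph. For a tree $T$, obtain $T^*$ by attaching $Y$ at each inner vertex and $I$ at each leaf. We call $(X,e,I)$ a *switch* if

- (S1) $X\in\mathcal G$ and $K_{1,3}^*\in\mathcal G$;
- (S2) joining the roots of $X$ and $I$ by an edge gives a graph outside $\mathcal G$; and
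- (S3) $I$ is a rooted minor of $Y$, or $\mathcal G$ contains all bouquets of $K_{1,4}^*$ rooted at a leaf of $K_{1,4}$.

**Lemma 10.** *If there is a switch, then $\mathcal G$ is hard.*

*Proof.* To *glue* two copies of $T^*$ at leaves of $T$ is to identify these two leaves, together with their copies of $I$.

*Claim: There is a tree $T$ with $T^*\in\mathcal G$ and with three leaves, called ports, such that (a) gluing two copies of $T^*$ at ports never gives a member of $\mathcal G$, or (b) $T$ has a fourth leaf $t$ and $\mathcal G$ contains all bouquets of $T^*$ rooted at $t$. Moreover, $T$ is a star or $I$ is a rooted minor of $Y$.*

Under the second alternative of (S3), take $T=K_{1,4}$. So let $I$ be a rooted minor of $Y$, and suppose no tree satisfies (a). Then we can *double* any tree $T$ with $T^*\in\mathcal G$ at any three of its leaves, as follows. Some gluing at these leaves gives a member of $\mathcal G$. Removing the common copy of $I$ and suppressing the common leaf gives a minor $(T')^*\in\mathcal G$. Here $T'$ arises from two copies of $T$ by deleting one of the three leaves from each and joining their former neighbors.

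Doubling $K_{1,3}$ gives the tree $D$ with two inner vertices and four leaves. Call a pendant subtree a *branch* if it is a copy of $D$ minus a leaf, joined to the rest of the tree where that leaf was. Doubling $D$ gives a tree with a branch, which we mark, and three leaves outside it. Doubling at three leaves outside the marked branches doubles their number and keeps at least four leaves outside them.

For every $p$ we thus reach a tree with at least $2p$ disjoint branches. Keep $p$ of them and contract the rest of the tree to one vertex, retaining there only one copy of $I$ from each of $p$ other branches. This gives the bouquet of $p$ copies of $D^*$. So $D$ satisfies (b), and the claim follows.

Now take a choice instance. For each option create a copy of $T$, with optional edges, whose ports are the agent and the two items. By (C1), two copies have at most one common vertex. Attach one forced copy of $I$ at every vertex that is a leaf of some copy of $T$. Attach $X$ at each inner vertex $v$, with all edges forced except its copy $e_v$ of $e$.

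The weight of a tree edge is twice the number of its ends that are inner vertices. The weight of $e_v$ is $2\deg_T(v)$, except at one inner vertex $v_0$ of each copy, where it is $2\deg_T(v_0)-1$. Let $M$ be the total weight of the edges of $T$. The threshold is $M-1$ times the number of options, plus $n_A$.

$(\Rightarrow)$ Given a choice, take all tree edges for the selected options and all edges $e_v$ for the others. This reaches the threshold and forms a disjoint union of copies of $T^*$, $X$ and $I$.

$(\Leftarrow)$ By (S2) and the last sentence of the claim, a solution that contains $e_v$ has no tree edge at $v$. Charge the weight of $e_v$ to $v$, and charge 2 to each inner end of a chosen tree edge. Then $v$ is charged at most $2\deg_T(v)$. Equality requires that all tree edges at $v$ are chosen, or that $v\ne v_0$ and $e_v$ is chosen.

So a copy of $T$ contributes at most $M$. If it contributes $M$, then working outward from $v_0$ shows that all its tree edges are chosen. A solution that reaches the threshold has at least $n_A$ such complete copies. If they are pairwise disjoint, they define a choice. In case (a) they are always disjoint. In case (b) we make the copies of $t$ terminals. The complete copies are then disjoint unless two terminals are connected, so Lemma 8 applies. ∎

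**Lemma 11.** *If $\mathcal G$ is not leaf-closed and is none of $\mathcal D_0,\mathcal D_1,\mathcal D_2$, then $\mathcal G$ is hard.*

*Proof.* Suppose first that $K_{1,3}\notin\mathcal G$. Then $P_3\in\mathcal G\subsetneq\mathcal D_2$. We use unit weights on a graph with $n$ vertices.

If $\mathcal G$ contains a cycle, it has a longest one, say $C_k$. The solutions with $n$ edges are the 2-factors whose cycles have length at most $k$. Deciding whether a 2-factor with prescribed cycle lengths exists is NP-hard whenever some length is allowed and some length above four is forbidden (Hell et al., 1988).

If $\mathcal G$ contains no cycle but all paths, the solutions with $n-1$ edges are the Hamiltonian paths. If it contains no cycle and its longest path is $P_k$, the solutions with at least $n-n/k$ edges are the partitions into copies of $P_k$. Their existence is NP-hard to decide for each $k\ge3$ (Kirkpatrick and Hell, 1983).

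Now let $K_{1,3}\in\mathcal G$. By Lemma 10 we may assume that there is no switch. We use $I=K_1$, for which (S3) always holds.

A pendant edge can be attached at every leaf $v$ of every $X\in\mathcal G$. Otherwise, rooting $X$ at $v$ and taking for $e$ the edge at $v$ would give a switch. Extending two leaves of $K_{1,3}$ now shows that $P_3\in\mathcal G^{K_2}$. If $K_{1,4}\notin\mathcal G$, then $\mathcal G^{K_2}$ has no connected member on four vertices, and it is hard by the first part of the proof. So assume $K_{1,4}\in\mathcal G$.

Next, $\mathcal G$ contains all trees. Otherwise, as every tree is a minor of a subcubic tree, there is a smallest subcubic tree $T\notin\mathcal G$. Let $u,v,v'$ be the first vertices of a longest path in $T$. Root $X=T-u$ at $v$ and put $e=vv'$. Then $K_{1,3}^*$ is the disjoint union of a subtree of $X$ and a star with at most four leaves. So we have a switch.

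Call a connected graph *extensible* if every graph obtained from it by repeatedly attaching pendant edges lies in $\mathcal G$. Since $\mathcal G$ is not leaf-closed, it has a connected member $X_0$ that is not extensible. Take one with the fewest edges. It is not a tree, so it has an edge $e$ on a cycle, and $X_0-e$ is extensible. Attaching pendant edges to $X_0$ one at a time leads to a graph $X\in\mathcal G$ with a vertex at which no pendant edge can be attached. With this vertex as the root, $(X,e,K_1)$ is a switch, a contradiction. ∎

It remains to treat leaf-closed classes. One useful gadget is a *selector*. It consists of a connected graph $X$, two non-edges $e_1,e_2$, four vertex pairs $p_{ij}$ with $i,j\in\{1,2\}$, and an integer $s\ge1$. Writing $X_i=X+e_i$, we require for all $i,i',j\in\{1,2\}$ that

- (V1) $X+e_1+e_2\notin\mathcal G$;
- (V2) $X_i$ with ears on $p_{i1}$ and $p_{i2}$ is in $\mathcal G$;
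- (V3) $X_i$ with an ear on $p_{3-i,j}$ is not in $\mathcal G$; and
- (V4) joining disjoint copies of $X_i$ and $X_{i'}$ by a new path of length at least $s$, whose ends lie in the distinguished pairs, gives a graph outside $\mathcal G$.

**Lemma 12.** *If $\mathcal G$ is leaf-closed and has a selector, then $\mathcal G$ is hard.*

*Proof.* Take a formula with $n$ variables and $m$ clauses. For each variable create a forced copy of $X$ with optional edges $e_1,e_2$ of weight $M=6m+1$. Index its positive literal by $i=1$ and its negative literal by $i=2$. For the $j$th occurrence of literal $i$, add an ear on $p_{ij}$ with two optional edges of weight 1. For each clause, join the ears of its occurrences to a new vertex by forced paths of length $s$. The threshold is $Mn+2m$.

$(\Rightarrow)$ Given a satisfying assignment, take $e_i$ for each true literal $i$. For each clause take both edges of one ear that belongs to a true literal. Each component is a subgraph of a graph from (V2) with trees attached, so this is a solution.

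$(\Leftarrow)$ By (V1) and the size of $M$, a solution that reaches the threshold has exactly one of $e_1,e_2$ for each variable. This defines an assignment. By (V4), at most one ear of each clause has a chosen optional edge. Hence each clause has an ear with both edges chosen. By (V3), the literal of that ear is true. ∎

We now examine how many cycles a component may have. Let $b\in\{3,4\}$. A *lollipop with stick $s$* is a copy of $C_b$ with a pendant path of length $s\ge0$, rooted at the far end of the path. The *$b$-tripod* is the bouquet of three lollipops with stick 2.

The *chain* $B_b(j,s)$ is a sequence of $j+2$ disjoint copies of $C_b$ in which consecutive copies are joined by paths of length $s\ge1$. On each of the $j$ middle cycles, the two paths end at adjacent vertices. We call $b$ *free* if $\mathcal G$ contains every tree with a copy of $C_b$ attached at each vertex. We call $b$ *restricted* if $B_b(0,s)\notin\mathcal G$ for some $s$.

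**Lemma 13.** *If $\mathcal G$ contains the $b$-tripod, then $b$ is free or $\mathcal G$ is hard.*

*Proof.* For $s\in\{0,1\}$, let $\mathcal H_s=\mathcal G^J$, where $J$ is the lollipop with stick $s$. Shortening one stick of the tripod shows that $P_3\in\mathcal H_1\subseteq\mathcal H_0$.

If $\mathcal H_1=\mathcal D_2$, then $P_4\in\mathcal H_1$, and contracting this path and one stick shows that $K_{1,3}\in\mathcal H_0$. So at least one of $\mathcal H_0,\mathcal H_1$ differs from all $\mathcal D_d$. By Lemma 11 it is hard or leaf-closed. In the latter case $\mathcal H_0$ contains all trees, so $b$ is free. ∎

**Lemma 14.** *If $\mathcal G$ is leaf-closed and omits the $b$-tripod, then $b$ is restricted or $\mathcal G$ is hard.*

*Proof.* Suppose $b$ is not restricted.

*Case 1: $B_b(2,4)\in\mathcal G$.* Take two copies of this chain. Identify their first cycles, together with the first two edges of the following path. In copy $i$, delete an edge $e_i$ of the last cycle. Also delete a vertex of degree two from each middle cycle, and let $p_{i1},p_{i2}$ be the neighborhoods of these two vertices. Call the result $X$.

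The graph in (V2) is $B_b(2,4)$ with a tree attached. The graphs in (V1) and (V3) have a tripod minor centered where the two chains diverge. In (V4), the first cycle and the restored last cycle of each copy give four lollipops with stick 2. The rest of the graph is connected, and contracting it yields a tripod minor. So we have a selector with $s=1$, and Lemma 12 applies.

*Case 2: $B_b(2,4)\notin\mathcal G$.* Let $j\in\{0,1\}$ be the largest value such that $\mathcal G$ contains $B_b(j,s')$ for all $s'$. Fix $s\ge2$ with $B_b(j+1,s)\notin\mathcal G$. Obtain a rooted graph $R$ from $B_b(j,s)$ by contracting its last cycle to the root.

Given a choice instance, create for each agent $v$ a vertex $c_v$ with a forced copy of $R$ attached. For each option of $v$, create a copy of $C_b$ and join one of its vertices, the *base*, to $c_v$ by a forced path of length $s$. The two neighbors of the base on the cycle represent the two items. If $b=4$, one cycle edge not incident to the base is forced. In either case, three cycle edges are optional, with weight 1. Join the two representatives of each shared item by a forced path of length $s$. The threshold is $n_A+n_I$.

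Contracting all forced edges turns this graph into $\Delta$, and the optional edges become the edges of $\Delta$.

$(\Rightarrow)$ Given a choice, take the cycles of the selected options. For each remaining item, take one edge from a representative to the adjacent base. Each component is a minor of $B_b(j,2s)$ with trees attached, and the threshold is reached.

$(\Leftarrow)$ Consider a component of a solution. It contains at most two agents, since three copies of $R$ give a tripod minor. It contains at most one option cycle of any agent $v$, since two of them form a tripod minor with the copy of $R$ at $c_v$.

Suppose it contains two agents $u,v$ and an option cycle $Z$ of $v$. Take a shortest path in the solution from $c_u$ to $\{c_v\}\cup V(Z)$. If it ends at $c_v$, then $Z$ and the two copies of $R$ give a tripod minor. Otherwise it ends at an item representative, which is adjacent to the base of $Z$. Then the copy of $R$ at $c_v$, the cycle $Z$, and a cycle of the copy of $R$ at $c_u$ give a $B_b(j+1,s)$ minor. Both outcomes are impossible.

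Now view the solution as a spanning subgraph of $\Delta$. By (C3), each component has at most one cycle. If it has one, then the cycle is the triangle of an option and the component has just one agent. Since $\Delta$ has $n_A+n_I$ vertices, reaching the threshold requires a cycle in every component. These cycles define a choice. ∎

The last three lemmas draw the consequences of the two alternatives.

**Lemma 15.** *If $\mathcal G$ is leaf-closed and 3 is free, then $\mathcal G$ is triangle-closed or hard.*

*Proof.* An *extension* of a connected graph is obtained by first attaching trees and then attaching any number of triangles at vertices of the resulting graph. Since 3 is free and $\mathcal G$ is minor-closed, all extensions of trees lie in $\mathcal G$.

If $\mathcal G$ is not triangle-closed, some connected $X_0\in\mathcal G$ has an extension outside $\mathcal G$. Choose $X_0$ with the fewest edges. It has an edge $e$ on a cycle, and all extensions of $X_0-e$ lie in $\mathcal G$. Attaching the trees keeps $X_0$ in $\mathcal G$. Attaching the triangles one at a time therefore leads to an extension $X\in\mathcal G$ for which the next triangle gives a graph outside $\mathcal G$. Root $X$ at the vertex where that triangle is to be attached.

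We check that $(X,e,K_3)$ is a switch. Condition (S1) holds because $K_{1,3}^*$ is an extension of $X_0-e$. Condition (S2) follows by contracting the joining edge. If the connected graph $X-e$ has a cycle, then it has $K_3$ as a rooted minor. Otherwise the bouquets in (S3) are extensions of trees. So (S3) holds, and Lemma 10 applies. ∎

**Lemma 16.** *A leaf-closed class $\mathcal G$ is hard if (i) 3 is restricted and $\mathcal G$ contains the diamond or the butterfly, or (ii) 4 is restricted and $\mathcal G$ is triangle-closed and contains the gem.*

*Proof.* Put $b=3$ in case (i) and $b=4$ in case (ii), and fix $s$ with $B_b(0,s)\notin\mathcal G$. The named graph $Q\in\mathcal G$ consists of a graph $Y\in\{K_2,P_3,K_3\}$ and two ears. Adding either ear to $Y$ creates a cycle of length $b$.

Take a choice instance. Create one vertex per agent. For each option create a copy of $Q$, and join a vertex of its subgraph $Y$ to the agent by a forced path of length $s$. The edges of $Y$ are forced, and the four ear edges are optional with weight 1. The two ears represent the two items. Join the two representatives of each shared item by a forced path of length $s$. The threshold is $n_I+2n_A$.

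$(\Rightarrow)$ Given a choice, take all four ear edges of each selected option, and one ear edge for each remaining item. Each component arises from $Q$ by repeatedly attaching pendant edges and, in case (ii), triangles. So this is a solution, and it reaches the threshold.

$(\Leftarrow)$ In a solution, call an ear *active* if at least one of its optional edges is chosen, and *complete* if both are. The complete ears of a component belong to a single option, since different copies of $Q$ are at distance at least $s$ and $B_b(0,s)\notin\mathcal G$.

The *surplus* of a component is its number of optional edges minus its number of items. It is at most the number of complete ears plus the number of items with two active ears. Let the component contain $\rho$ agents.

- If $\rho=0$, the surplus is negative.
- If $\rho=1$, it is at most 2, and equality requires both ears of one option to be complete.
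- If $\rho\ge2$, it is at most $2+(2\rho-3)<2\rho$, by (C2).

Reaching the threshold means a total surplus of at least $2n_A$. So each agent is alone in its component and has an option with two complete ears. These options form a choice. ∎

**Lemma 17.** *If $\mathcal G$ is leaf-closed and triangle-closed, 4 is restricted, and $C_4\in\mathcal G$, then $\mathcal G$ is hard.*

*Proof.* By Lemma 16 we may assume that $\mathcal G$ omits the gem. Fix $s$ with $B_4(0,s)\notin\mathcal G$. The *house* is $C_4$ with an ear on one edge. Let $Z$ be the path $x_0x_1x_2x_3$, with an ear on $x_1x_2$ added if the house belongs to $\mathcal G$. Then $Z+x_0x_3\in\mathcal G$. A further ear on $x_0x_1$ or $x_2x_3$ gives a graph outside $\mathcal G$: either it is the excluded house, or contracting $x_0x_3$ turns it into the gem.

Let $X$ consist of two copies $Z_1,Z_2$ of $Z$, joined by a path of length $s$. Let $p_{i1},p_{i2}$ be the pairs $x_0x_1$ and $x_2x_3$ in $Z_i$, and let $e_i$ be the pair $x_0x_3$ in $Z_{3-i}$. We have just verified (V3). The graph in (V2) arises from $Z+x_0x_3$ by repeatedly attaching edges and triangles. The graphs in (V1) and (V4) have a $B_4(0,s)$ minor. So Lemma 12 applies. ∎

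*Proof of Theorem 1.* By Theorem 6, it suffices to show that $\mathcal G$ is hard or is one of the listed classes. Suppose it is neither hard nor one of the $\mathcal D_d$. By Lemma 11 it is leaf-closed. By Lemmas 13 and 14, each of 3 and 4 is free or restricted. If 4 were free, contracting trees would give all bouquets of $C_4$, contrary to Lemma 9. So 4 is restricted.

Suppose 3 is restricted. By Lemma 16, $\mathcal G$ omits the diamond and the butterfly. Every connected graph with more than one cycle has one of these as a minor, so $\mathcal G\subseteq\mathcal P_\infty$. Being leaf-closed, $\mathcal G$ equals $\mathcal P_\ell$, where $\ell$ is the supremum of its cycle lengths, or 2 if it has no cycle.

Suppose 3 is free. By Lemma 15, $\mathcal G$ is triangle-closed, so $\mathcal T\subseteq\mathcal G$. By Lemma 17 it omits $C_4$, so $\mathcal G=\mathcal T$. ∎

Hardness also transfers to classes that are not additive.

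**Corollary 18.** *A minor-closed class $\mathcal G$ is hard if one of its inclusion-maximal additive subclasses is hard.*

*Proof.* Let $\mathcal A$ be that subclass. For a graph $X$, possibly without vertices, put $\mathcal G_X=\{H: X\sqcup H\in\mathcal G\}$. By the graph minor theorem (Robertson and Seymour, 2004), there is no infinite strictly descending chain of minor-closed classes. So we can choose $X$ with $\mathcal G_X$ minimal subject to containing $\mathcal A$.

For $A\in\mathcal A$ we have $\mathcal A\subseteq\mathcal G_{X\sqcup A}\subseteq\mathcal G_X$, and hence $\mathcal G_{X\sqcup A}=\mathcal G_X$. For $H\in\mathcal G_X$ this gives $\mathcal A\subseteq\mathcal G_{X\sqcup H}$, and hence $\mathcal G_{X\sqcup H}=\mathcal G_X$. Thus $\mathcal G_X$ is additive, and so it equals $\mathcal A$. Adding a forced copy of $X$ reduces the $\mathcal A$-subgraph problem to the $\mathcal G$-subgraph problem. ∎

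## 5 Learning Markov networks

Consider an explicitly listed sample of $N$ observations of $n$ discrete variables. For a graph $H$ on the variables, let $L(H)$ be the supremum of the average log-likelihood over all positive distributions that factorize over the cliques of $H$. The *$\mathcal G$-learning problem* asks for a graph $H\in\mathcal G$ that maximizes $L(H)$. To transfer hardness to this problem, we encode weights as biases of parities, following Srebro (2003). We add an error estimate that also covers graphs that are not chordal.

**Theorem 19.** *Let $\mathcal G$ be a proper additive class. The $\mathcal G$-learning problem is solvable in polynomial time if $\mathcal G$ is $\mathcal D_0$, $\mathcal D_1$, $\mathcal P_2$ or $\mathcal T$. Otherwise it is NP-hard, even for binary variables.*

*Proof.* Triangular cacti are chordal. Writing $\eta$ for empirical entropy, the standard likelihood formula for chordal graphs (Lauritzen, 1996) becomes
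$$L(H)=-\sum_v\eta(v)+\sum_{\text{blocks }B}\Big(\sum_{v\in B}\eta(v)-\eta(B)\Big).$$
Here $N\cdot L(H)$ is the logarithm of a rational number of polynomial bit length. Rounding the block weights to polynomially many bits therefore preserves all strict inequalities between these values. Weighted matching, the greedy algorithm and Lemma 3 now solve the nontrivial positive cases.

For hardness, consider a family $\mathcal S$ of sets of two or three variables, with positive unary weights $w_S$ of total $W$. Let $\mathrm{val}(H)$ be the total weight of the members of $\mathcal S$ that are cliques of $H$. Maximizing $\mathrm{val}$ over $\mathcal G$ is NP-hard in all remaining cases. If $\mathcal G$ is hard, let $\mathcal S$ be the edge set of a weighted graph. Otherwise, by Theorem 1, $\mathcal G$ is $\mathcal D_2$ or $\mathcal P_\ell$ with $\ell\ge3$. Then let $\mathcal S$ be the set of triangles of a graph, with unit weights. The optimum is the largest number of disjoint triangles, which is NP-hard to compute (Kirkpatrick and Hell, 1983).

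Fix $t\ge3$ with $K_{t+1}\notin\mathcal G$. The variables take the values $\pm1$, and we put $\chi_S(x)=\prod_{v\in S}x_v$. One can construct in polynomial time a multiset $\Omega$ on which $\chi_R$ has mean zero whenever $1\le|R|\le t+3$ (Alon, Babai and Itai, 1986). For $S\in\mathcal S$, let $\Omega_S$ consist of the elements of $\Omega$ with $\chi_S=1$, each taken twice. The mean of $\chi_R$ on $\Omega_S$ equals the mean of $\chi_R(1+\chi_S)$ on $\Omega$. For $1\le|R|\le t$, this is 1 if $R=S$ and 0 otherwise.

Put
$$q=12W,\qquad k_S=\lceil q\sqrt{w_S}\,\rceil,\qquad \kappa=\sum_{S\in\mathcal S} k_S,\qquad D=8\kappa^3.$$
The sample consists of $k_S$ copies of each $\Omega_S$ and $D-\kappa$ copies of $\Omega$. It has polynomial size.

Fix $H\in\mathcal G$, and let $g=\sum_S(k_S/D)\chi_S$. From here on, sums range over the members of $\mathcal S$ that are cliques of $H$. Let $\mathbb E$ denote the uniform mean on $\{\pm1\}^n$. Then $\mathbb Eg=0$, $\mathbb Eg^2=\sum_S k_S^2/D^2$, and $|g|\le\delta:=\kappa/D\le1/2$.

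*Claim: $\big|L(H)+n\ln2-\tfrac12\mathbb Eg^2\big|\le\delta^3$.*

The admissible distributions are those of the form $2^{-n}e^h$, where $\mathbb Ee^h=1$ and $h$ is a linear combination of the $\chi_R$ over the cliques $R$ of $H$, including the empty one. By construction, the sample mean of such an $h$ is $\mathbb E[(1+g)h]$. Gibbs' inequality gives
$$\mathbb E[(1+g)h]\le\mathbb E[(1+g)\ln(1+g)]\le\mathbb E\big[g+\tfrac12g^2+|g|^3\big]\le\tfrac12\mathbb Eg^2+\delta^3.$$
For $h=g-\ln\mathbb Ee^g$, the sample mean is
$$\mathbb Eg^2-\ln\mathbb Ee^g\ge\mathbb Eg^2-(\mathbb Ee^g-1)\ge\tfrac12\mathbb Eg^2-\delta^3.$$
This proves the claim.

Finally, $2D^2\delta^3=1/4$ and $q^2w_S\le k_S^2\le q^2w_S+3qw_S$. Hence
$$q^2\,\mathrm{val}(H)-\tfrac14\;\le\;2D^2\big(L(H)+n\ln2\big)\;\le\; q^2\,\mathrm{val}(H)+\tfrac14q^2+\tfrac14.$$
Since $\mathrm{val}$ is integer-valued, every maximizer of $L$ maximizes $\mathrm{val}$. ∎

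## 6 Concluding remarks

We have classified weighted edge deletion and maximum-likelihood structure learning over all additive classes. The two lists differ because a likelihood can reward a triangle without rewarding any of its edges. Pseudoforests and graphs of maximum degree two become intractable under such rewards, whereas triangular cacti do not.

Our reductions use weights, chiefly to force edges, and the list for unit weights is strictly longer unless P = NP. For example, the class of graphs whose components are trees or cycles is hard by Theorem 1. With unit weights, however, the optimum for a connected graph on $n$ vertices is $n$ if the graph has a 2-factor, and $n-1$ otherwise. Which other additive classes become tractable with unit weights?

For classes that are not additive, Corollary 18 gives only a sufficient condition for hardness. Such a class may permit a bounded number of apex vertices or extra cycles on top of a tractable additive subclass. For which classes can this exceptional part be guessed and the remainder still be optimized in polynomial time?
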